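\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Pla}{\mathsf{Pla}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\WT}{\mathrm{WinTop}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\pick}{\mathrm{pick}}
\newcommand{\eve}{\mathtt{Eve}}
\newcommand{\adam}{\mathtt{Adam}}

\title{The Exact Complexity of Equilibria in Multi-Topology Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
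\maketitle

\begin{abstract}
A multi-topology game is a concurrent game with parity objectives whose transition function is taken from a known list, and the players are not told which one is in use. Almagor and Guendelman defined two notions of equilibrium for these games, Conservative NE and Greedy NE. They placed the corresponding existence problems in 2-EXPTIME and EXPTIME, and left the exact complexity open.

We settle both problems: existence of a Conservative NE is NEXPTIME-complete, and existence of a Greedy NE is PSPACE-complete. The lower bounds hold already for acyclic, turn-based games with two players and two actions. The NEXPTIME upper bound follows from an exponential bound on the memory of equilibria, which does not depend on the number of topologies. It extends to arbitrary preferences over sets of winning topologies. For Conservative NE it also extends to succinctly given topologies, such as those that arise from process symmetry.
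\end{abstract}

\section{Introduction}
\label{sec:intro}
Systems of interacting components are commonly modelled by concurrent games on graphs, with one player and one $\omega$-regular objective per component. A basic question about such a game is whether it has a Nash Equilibrium (NE), that is, a profile of strategies from which nobody gains by deviating alone.

Almagor and Guendelman~\cite{AG22} introduced \emph{Multi-Topology Games} (MTGs) for components that see the state of the system but are unsure of the effect of their actions. An MTG has several transition functions, called topologies, and each player must use the same strategy in all of them. The payoff of a player is thus the set of topologies in which she wins. In a \emph{Conservative NE} (CNE), no player can deviate and obtain a strict superset of her winning topologies. In a \emph{Greedy NE} (GNE), no player can deviate and win in a topology where she was losing.

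The main theorem of~\cite{AG22} is that CNE existence is in 2-EXPTIME. That paper also shows that GNE existence is in EXPTIME. It gives no lower bounds beyond those inherited from ordinary NE, and poses the exact complexity of the two problems as its central open question.

The following example shows where the difficulty of CNE comes from.

\begin{example}
\label{xmp:inspectors}
Fix a graph. A process secretly chooses a vertex $x$, and is then routed to one of three inspectors, according to the unknown topology. It shows the inspector an edge, and the inspector points to one of the endpoints. The process passes if this endpoint is $x$. The inspectors want the process to fail in at least one topology, whatever it does.

Given a proper 3-colouring, inspector $i$ can always point to an endpoint whose colour is not $i$. The process then fails with the inspector that has the colour of $x$. Conversely, if the inspectors succeed, then every vertex has an inspector who never points to it, and this yields a proper colouring. So deterring a deviation may require colouring the hidden choices of the deviator, and in an MTG there can be exponentially many of these.
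\end{example}

We determine the complexity of both problems. CNE existence is \textbf{NEXPTIME-complete} (Theorem~\ref{thm:cne}), and GNE existence is \textbf{PSPACE-complete} (Theorem~\ref{thm:gne}).

The main step is a bound on memory (Theorem~\ref{thm:small}). The players must keep track of a \emph{set} of pending deviations, and there are doubly exponentially many such sets. We show that these sets can be chosen so that they change only polynomially often along any play. Exponential memory therefore suffices, and an equilibrium can be guessed and checked.

The argument does not depend on how the players compare payoffs, so it also addresses two further questions of~\cite{AG22}. Existence of an equilibrium is NEXPTIME-complete when players maximize the \emph{number} of their winning topologies. Moreover, CNE existence stays in NEXPTIME when the $k!$ topologies of a process-symmetric game are given implicitly.

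\paragraph*{Related Work}
The closest work is~\cite{AG22}, and to our knowledge its bounds were the best known. From it we take the first step of fixing the winning topologies of each player, and the remark that a conservative deviator may aim at just one more topology. Its CNE algorithm reduces to the three-player partial-information games of Chatterjee and Doyen~\cite{CD14}. These are 2-EXPTIME-complete in general, and we do not use them. For a single topology, pure NE were studied by Bouyer, Brenguier, Markey and Ummels~\cite{BBMU15}. Our sets of pending deviations play the role of their sets of suspects.

When the hidden information is fixed in advance, knowledge about it only improves during a play. This underlies the PSPACE algorithms for concurrent parameterized games~\cite{BBM19} and for multi-environment MDPs~\cite{VJJ23,SVJ24,CDRS25}. Our GNE algorithm adapts this recursion. Our GNE lower bound adapts the QBF encodings with one environment or one target per clause~\cite{VJJ23,FH10}. For CNE the recursion does not suffice, since a deviator has knowledge of her own that the other players lack.

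Our NEXPTIME lower bound is in the spirit of the team games of Peterson and Reif~\cite{PR79}, with branches of one strategy acting as players who cannot communicate. Ordering sets of objectives by inclusion also leads to NEXPTIME-completeness in Stackelberg--Pareto synthesis~\cite{BRT21}, a different problem with perfect information.

\paragraph*{Paper organization}
Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:mtg} recalls MTGs and restates equilibria in terms of blocking claims. Sections~\ref{sec:cne} and~\ref{sec:gne} treat CNE and GNE, respectively. Section~\ref{sec:discussion} contains the extensions. Two routine proofs are given in Appendix~\ref{apx:proofs}.

\section{Preliminaries}
\label{sec:prelim}
Let $\St$ be a finite set of states. A \emph{parity objective} is given by a function $\St\to\mathbb{N}$. It consists of the sequences in $\St^\omega$ in which the least value seen infinitely often is even. The complement of a parity objective is again a parity objective. Parity objectives are \emph{prefix independent}: adding or removing a finite prefix does not affect membership.

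A \emph{Muller game} over $\St$ is played by Defender and Challenger. Each state has a finite set of moves, and each move has a set $Y\subseteq\St$ of successors. In every round Defender chooses a move of the current state, and Challenger chooses the next state among its successors. A player who has nothing to choose from loses. The winner of an infinite play is determined by the set of states that occur infinitely often.

We use the following classical results. A conjunction of parity objectives is a Streett condition of polynomial size, which is the form in which the last two are usually stated.

\begin{theorem}
\label{thm:known}
Let $n=|\St|$.
\begin{enumerate}
\item If Defender wins a Muller game over $\St$ from $s$, then she has a winning strategy that depends only on the current state and on a memory with at most $(n+1)!$ values. The memory, a latest appearance record, is updated deterministically on reading each state~\cite{GH82,Tho95}.
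\item If Defender's winning condition is given as a conjunction of parity objectives, then deciding whether she wins is in coNP~\cite{EJ99}.
\item It is decidable in polynomial time whether a finite graph has an infinite path, from a given vertex, that satisfies a given conjunction of parity objectives~\cite{EL87}.
\end{enumerate}
\end{theorem}

A Boolean circuit $D$ with $2\ell$ inputs describes a graph on $\{0,1\}^\ell$, in which $u$ and $v$ are adjacent if $u\ne v$ and $D(u,v)\lor D(v,u)$ holds.

\begin{theorem}[\cite{PY86}, see also~\cite{KP91}]
\label{thm:3col}
Deciding whether the graph described by a given circuit is 3-colourable is NEXPTIME-complete.
\end{theorem}

\section{Multi-Topology Games}
\label{sec:mtg}
We use the model of~\cite{AG22}. An MTG is a tuple
\[
\G=\langle \Pla,\St,s_0,\Act,\Top,(\delta_t)_{t\in\Top},(\alpha_{t,p})_{t\in\Top,\,p\in\Pla}\rangle .
\]
Here $\Pla,\St,\Act,\Top$ are finite nonempty sets of players, states, actions and topologies, and $s_0$ is the initial state. Topology $t$ has a transition function $\delta_t:\St\times\Act^\Pla\to\St$ and a parity objective $\alpha_{t,p}$ for each player $p$. As in~\cite{AG22}, the transition functions are given as explicit tables. We write $|\G|$ for the size of the description.

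An \emph{edge} is any triple $(s,a,s')\in\St\times\Act^\Pla\times\St$. Throughout, $n=|\St|$, and $m=n^2|\Act|^{|\Pla|}$ is the number of edges. Both are polynomial in $|\G|$.

A \emph{history} is any word $h\in\St^+$. A \emph{strategy} is a function $\St^+\to\Act$, so players observe states but not actions. A \emph{profile} $\sigma$ consists of one strategy per player, and we view it as a function $\St^+\to\Act^\Pla$. We write $\sigma[p\mapsto\tau]$ and $a[p\mapsto b]$ for the result of replacing the component of player $p$.

The outcome $\out_t(\sigma,h)\in\St^\omega$ starts with $h$, and continues each prefix $h'$ of length at least $|h|$, with last state $s$, by the state $\delta_t(s,\sigma(h'))$. The winning topologies of $p$ are
\[
\WT^p(\sigma)=\{t\in\Top\mid \out_t(\sigma,s_0)\in\alpha_{t,p}\}.
\]

A \emph{machine} is a finite set of nodes with an initial node. Each node is labelled by a state and an action profile. For every $s'\in\St$, it has an $s'$-successor, which is a node labelled by $s'$. The \emph{size} of a machine is its number of nodes. A machine whose initial node is labelled by $s$ defines a profile on the histories that start in $s$: follow the history through the machine, and play the action profile of the node reached. Every player can run the machine, since all of them see the states. We identify a machine with its profile, extended arbitrarily to the other histories.

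\subsection{Solution Concepts}
Give each player $p$ a binary relation $\prec_p$ on $2^\Top$. A profile $\sigma$ is a \emph{$\prec$-equilibrium} if there are no player $p$ and strategy $\tau$ with
\[
\WT^p(\sigma)\prec_p\WT^p(\sigma[p\mapsto\tau]).
\]
It is a \emph{CNE} when $T\prec_pT'$ means $T\subsetneq T'$, and a \emph{GNE} when $T\prec_pT'$ means $T'\not\subseteq T$. We call it a \emph{counting NE} when $T\prec_pT'$ means $|T|<|T'|$.

Our lower bounds use a very restricted class of games. A \emph{duel} is an MTG with players $\eve$ and $\adam$ and actions $\{0,1\}$, such that:
\begin{itemize}
\item Every state has an owner, and the next state depends only on the topology and on the owner's action.
\item There are two absorbing states $\top$ and $\bot$. Their self-loops are the only cycles in the union of the transition graphs.
\item In every topology, $\adam$ wants to reach $\top$ and $\eve$ wants to reach $\bot$.
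\end{itemize}
These are parity objectives, and exactly one player wins in each topology.

\subsection{Claims and Their Properties}
For each player $p$ we introduce a \emph{shadow} $p^\circ$, who has the objectives of $p$ but no influence on the game. Formally, $\alpha_{t,p^\circ}=\alpha_{t,p}$, $a[p^\circ\mapsto b]=a$ and $\sigma[p^\circ\mapsto\tau]=\sigma$. Shadows let us treat requirements on the outcome in the same way as requirements on deviations.

A \emph{claim} is a triple $c=(q,K,W)$, where $q$ is a player or a shadow, $\emptyset\neq K\subseteq\Top$ and $W\subseteq K$. It says that $q$ can deviate so that, within $K$, she wins exactly in $W$. Formally, fix a profile $\sigma$. A strategy $\tau$ \emph{achieves} $c$ at a history $h$ if
\[
\out_t(\sigma[q\mapsto\tau],h)\in\alpha_{t,q}\iff t\in W\qquad\text{for all }t\in K .
\]
If no strategy achieves $c$ at $h$, then $\sigma$ \emph{blocks} $c$ at $h$. It blocks a set $C$ of claims if it blocks every member. Let
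\[
\Good(C)=\{s\in\St\mid\text{some profile blocks $C$ at the one-letter history $s$}\}.
\]
If $C\subseteq C'$ then $\Good(C')\subseteq\Good(C)$. By prefix independence, if some profile blocks $C$ at a history that ends in $s$, then $s\in\Good(C)$.

The next observation follows directly from the definitions.

\begin{observation}
\label{obs:claims}
Fix sets $T_p\subseteq\Top$ for $p\in\Pla$. A profile $\sigma$ satisfies $\WT^p(\sigma)=T_p$ for all $p$ if and only if it blocks, at $s_0$, the claims $(p^\circ,\{t\},\{t\}\setminus T_p)$ for all $p$ and $t$. Such a profile is
\begin{enumerate}
\item a CNE iff it also blocks $(p,T_p\cup\{t\},T_p\cup\{t\})$ at $s_0$, for all $p$ and $t\notin T_p$;
\item a GNE iff it also blocks $(p,\{t\},\{t\})$ at $s_0$, for all $p$ and $t\notin T_p$;
\item a $\prec$-equilibrium iff it also blocks $(p,\Top,W)$ at $s_0$, for all $p$ and $W$ with $T_p\prec_pW$.
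\end{enumerate}
\end{observation}

We now describe how a claim evolves in one round. Consider a claim $c=(q,K,W)$, an edge $e=(s,a,s')$ and an action $b$, and let
\[
K'=\{t\in K\mid\delta_t(s,a[q\mapsto b])=s'\}.
\]
If $K'\ne\emptyset$, we define $c[e,b]=(q,K',W\cap K')$ and call it a \emph{piece of $c$ along $e$}. Otherwise $c[e,b]$ is undefined. We say that $c$ \emph{survives} $e$ if $c[e,b]=c$ for some $b$. Survival says that $K$ is contained in one of a family of sets that depends only on $q$ and $e$. This gives the following.

\begin{observation}
\label{obs:survive}
Every piece along $e$ survives $e$. If $c$ survives $e$, then so does every piece of $c$, along any edge.
\end{observation}

Finally, a sequence $\rho\in\St^\omega$ \emph{fulfils} $(q,K,W)$ if, for all $t\in K$, we have $\rho\in\alpha_{t,q}$ iff $t\in W$. This is a conjunction of parity objectives. The following lemma is proved in Appendix~\ref{apx:step}.

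\begin{lemma}
\label{lem:step}
Fix a profile $\sigma$, a claim $c$ and a history $h$ that ends in $s$. For $s'\in\St$ let $e_{s'}=(s,\sigma(h),s')$.
\begin{enumerate}
\item If $\tau$ achieves $c$ at $h$, then $\tau$ achieves $c[e_{s'},\tau(h)]$ at $hs'$ whenever this piece is defined.
\item If $\sigma$ blocks $c$ at $h$, then for every $b\in\Act$ there is an $s'$ such that $c[e_{s'},b]$ is defined and $\sigma$ blocks it at $hs'$. In particular, if $c$ survives $e_{s'}$, then $\sigma$ blocks $c$ at $hs'$.
\item Let $\rho=\rho_0\rho_1\cdots$ extend $h$ and fulfil $c$. If $c$ survives $(\rho_i,\sigma(\rho_0\cdots\rho_i),\rho_{i+1})$ for every $i\ge|h|-1$, then some strategy achieves $c$ at $h$.
\end{enumerate}
\end{lemma}

\section{Existence of Conservative NE is NEXPTIME-Complete}
\label{sec:cne}

\begin{theorem}
\label{thm:cne}
Deciding whether a given MTG $\G$ has a CNE is NEXPTIME-complete. The problem can be solved in nondeterministic time $2^{O(mn^3)}\cdot|\G|^{O(1)}$, and it is NEXPTIME-hard already for duels.
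\end{theorem}

Two players are needed for hardness. A single player always has a CNE, namely any strategy whose set of winning topologies is maximal under inclusion.

Section~\ref{sec:overview} outlines the upper bound, and Sections~\ref{sec:local} and~\ref{sec:small} prove it. Section~\ref{sec:lower} proves the lower bound.

\subsection{Overview of the Upper Bound}
\label{sec:overview}
By Observation~\ref{obs:claims}, we need to decide whether a set $C$ of claims can be blocked. To block $C$, the players choose an action profile. Then, for each claim and each action of the deviator, they choose a successor state at which the resulting piece will be blocked. Every successor thus inherits a new set of claims.

Claims are split into smaller ones, but this alone gives no progress: a claim may persist forever while it keeps producing pieces. We instead measure progress on edges. If some claim in $C$ does not survive the edge taken, then all claims in all later sets do survive it, by Observation~\ref{obs:survive}. This can happen at most $m$ times.

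Along every other edge the set of claims can only grow, and so $\Good(C)$ can only shrink. If we enlarge $C$ in advance as far as possible, then any further growth removes a state from $\Good(C)$. Hence the set of claims changes only $O(mn)$ times. While it stays the same, the players face a Muller game over $\St$, which we describe next.

\subsection{Local Games}
\label{sec:local}
Fix a set $C$ of claims. An \emph{option for $C$ at $s$} is a tuple $o=(s,a,(C_{s'})_{s'\in\St})$, with $a\in\Act^\Pla$ and sets of claims $C_{s'}$, such that:
\begin{description}
\item[(O1)] For all $c\in C$ and $b\in\Act$ there is an $s'$ such that $c[(s,a,s'),b]$ is defined and belongs to $C_{s'}$.
\item[(O2)] If $C_{s'}\neq C$, then $s'\in\Good(C_{s'})$.
\end{description}
Let $Y(o)=\{s'\mid C_{s'}=C\}$. The pairs $(s',C_{s'})$ with $s'\notin Y(o)$ are the \emph{exits} of $o$.

For a set $R$ of options for $C$, the \emph{local game} $\Loc(C,R)$ is the following Muller game over $\St$. The moves of a state $s$ are the options in $R$ at $s$, and the successor set of $o$ is $Y(o)$. Defender wins an infinite play if it fulfils no claim in $C$.

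\begin{lemma}
\label{lem:sound}
Suppose that Defender wins $\Loc(C,R)$ from $s$. Suppose also that for every exit $(s',C')$ of an option in $R$, some machine of size at most $\mu$ blocks $C'$ at $s'$. Then a machine of size at most $(n+2)!+n|R|\mu$ blocks $C$ at $s$.
\end{lemma}

\begin{proof}
Take a winning strategy for Defender as in Theorem~\ref{thm:known}(1). The \emph{inner} nodes of our machine are the pairs of a state and a memory value that are reachable from $s$ under this strategy. There are at most $n\cdot(n+1)!\le(n+2)!$ of them. We add a disjoint copy of the given machine for each exit of each option in $R$.

Consider an inner node where Defender chooses an option $o$. The node is labelled by the action profile of $o$. For $s'\in Y(o)$, its $s'$-successor is the inner node given by the memory update. For $s'\notin Y(o)$, it is the initial node of the machine for that exit. The resulting machine $\sigma$ has the stated size.

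Assume that some $\tau$ achieves a claim $c_0\in C$ at $h_0=s$. We construct histories $h_0,h_1,\dots$ and claims $c_0,c_1,\dots\in C$, such that $h_i$ is consistent with Defender's strategy and $\tau$ achieves $c_i$ at $h_i$.

Let $(r,a,(C_{s'})_{s'})$ be the option chosen after $h_i$, so that $a=\sigma(h_i)$. By (O1), there is an $s'$ such that $c_{i+1}=c_i[(r,a,s'),\tau(h_i)]$ is defined and lies in $C_{s'}$. By Lemma~\ref{lem:step}(1), $\tau$ achieves $c_{i+1}$ at $h_{i+1}=h_is'$. If $C_{s'}\ne C$, then $\sigma$ continues from $h_{i+1}$ as a machine that blocks $C_{s'}$, which is impossible. So $C_{s'}=C$, and the construction continues.

The topology sets of $c_0,c_1,\dots$ are nonempty and decreasing. Hence $c_i=c_j=(q,K,W)$ for some $j$ and all $i\ge j$. Let $\rho$ be the limit of the $h_i$. By the definition of pieces, $\out_t(\sigma[q\mapsto\tau],h_j)=\rho$ for every $t\in K$. Since $\tau$ achieves $c_j$ at $h_j$, the play $\rho$ fulfils $c_j\in C$. But $\rho$ is consistent with Defender's winning strategy, a contradiction.
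\end{proof}

For the converse, we extract options from a blocking profile. Suppose that $\sigma$ blocks $C$ at a history $h$ that ends in $s$. For $s'\in\St$, let $C^h_{s'}$ be the set of all pieces along $(s,\sigma(h),s')$, of claims in $C$, that $\sigma$ blocks at $hs'$. Put
\[
o(h)=\bigl(s,\sigma(h),(C^h_{s'})_{s'\in\St}\bigr).
\]
This is an option for $C$. Indeed, (O1) is Lemma~\ref{lem:step}(2), and (O2) holds because $\sigma$ blocks $C^h_{s'}$ at $hs'$.

Let $\Safe(C)$ be the set of edges that all claims in $C$ survive. For $e=(s,\sigma(h),s')$, Observation~\ref{obs:survive} and Lemma~\ref{lem:step}(2) give, respectively,
\begin{align}
\Safe(C^h_{s'})&\supseteq\Safe(C)\cup\{e\},\label{eq:safe}\\
C^h_{s'}&\supseteq\{c\in C\mid c\text{ survives }e\}.\label{eq:grow}
\end{align}

\begin{lemma}
\label{lem:complete}
Let $\sigma$ block $C$ at $s$, and let $R$ be a set of options for $C$. Suppose that for every history $h$ at which $\sigma$ blocks $C$, the set $R$ contains an option at the last state of $h$ whose successor set is $Y(o(h))$. Then Defender wins $\Loc(C,R)$ from $s$.
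\end{lemma}

\begin{proof}
Defender maintains the invariant that $\sigma$ blocks $C$ at the sequence $h$ of states visited so far. She chooses an option with successor set $Y(o(h))$. If Challenger chooses $s'$ in this set, then $C^h_{s'}=C$, so the invariant holds at $hs'$. In particular, Defender can always move.

Moreover, if $r$ is the last state of $h$, then $(r,\sigma(h),s')\in\Safe(C)$ by~\eqref{eq:safe}. So if an infinite play fulfilled a claim $c\in C$, then some strategy would achieve $c$ at $s$, by Lemma~\ref{lem:step}(3). This contradicts the choice of $\sigma$.
\end{proof}

\subsection{Exponential Memory Suffices}
\label{sec:small}

\begin{theorem}
\label{thm:small}
Let $B=(n+2)!+n^22^n$. For every set $C$ of claims and every $s\in\Good(C)$, some machine of size at most $B^{(n+1)(m+1)}=2^{O(mn^3)}$ blocks $C$ at $s$.
\end{theorem}

\begin{proof}
Define
\[
\rank(C)=(n+1)\bigl(m-|\Safe(C)|\bigr)+|\Good(C)| .
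\]
We have $\rank(C)<(n+1)(m+1)$, and $\rank(C)\ge1$ whenever $\Good(C)\neq\emptyset$. We show by induction on $k=\rank(C)$ that size $B^k$ suffices.

There are finitely many claims. So among the supersets of $C$ with the same $\Safe$ and the same $\Good$ as $C$, there is one that is maximal under inclusion. It has the same rank as $C$, and a machine that blocks it also blocks $C$. We may therefore assume that $C$ itself is maximal.

Let $\sigma$ block $C$ at $s$. Consider a history $h$ at which $\sigma$ blocks $C$, and an exit $(s',C')$ of $o(h)$. Let $e$ be the corresponding edge. We show that $\rank(C')<k$.
\begin{itemize}
\item Suppose $e\notin\Safe(C)$. Then $\Safe(C')\supsetneq\Safe(C)$ by~\eqref{eq:safe}. The first term of the rank decreases by at least $n+1$, and the second increases by at most $n$.
\item Suppose $e\in\Safe(C)$. Then $C'\supseteq C$ by~\eqref{eq:grow}, and the inclusion is strict because $(s',C')$ is an exit. This inclusion and~\eqref{eq:safe} give $\Safe(C')=\Safe(C)$. The inclusion also gives $\Good(C')\subseteq\Good(C)$. By the maximality of $C$, the latter inclusion is strict.
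\end{itemize}
Since $s'\in\Good(C')$, the induction hypothesis gives a machine of size at most $B^{k-1}$ that blocks $C'$ at $s'$. For $k=1$, the argument shows that there are no exits.

Now group the options $o(h)$, over all $h$ at which $\sigma$ blocks $C$, by their state and their successor set. Let $R$ contain one option from each group, so that $|R|\le n2^n$. By Lemma~\ref{lem:complete}, Defender wins $\Loc(C,R)$ from $s$. By Lemma~\ref{lem:sound}, $C$ is blocked at $s$ by a machine of size at most
\[
(n+2)!+n^22^nB^{k-1}\le B^k.\qedhere
\]
\end{proof}

It remains to check a guessed machine. The following lemma is proved in Appendix~\ref{apx:check}.

\begin{lemma}
\label{lem:check}
Given $\G$, a set $C$ of claims and a machine of size $N$ that starts in $s_0$, one can decide whether the machine blocks $C$ at $s_0$ in time polynomial in $|\G|$, $|C|$, $N$ and $2^m$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cne}]
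Guess the sets $(T_p)_{p\in\Pla}$. Let $C$ consist of the shadow claims of Observation~\ref{obs:claims} and the claims in its first item, so that $|C|\le2|\Pla||\Top|$. Guess a machine of size at most $B^{(n+1)(m+1)}$, and accept if it blocks $C$ at $s_0$.

An accepted machine is a CNE by Observation~\ref{obs:claims}. Conversely, if a CNE exists, then $s_0\in\Good(C)$ for its sets $T_p$, and some machine is accepted by Theorem~\ref{thm:small}. By Lemma~\ref{lem:check}, the running time is $2^{O(mn^3)}\cdot|\G|^{O(1)}$.
\end{proof}

\subsection{Reduction from Succinct 3-Colouring}
\label{sec:lower}
We implement Example~\ref{xmp:inspectors} as a duel. Let $H$ be a graph on $\{0,1\}^\ell$, described by a circuit as in Theorem~\ref{thm:3col}. By introducing a variable for each gate, we compute in polynomial time a CNF formula $\varphi(x,u,v,y,g)$, where $x,u,v$ have $\ell$ bits each and $y$ is one bit, such that
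\begin{equation}
\label{eq:phi}
\exists g\,\varphi(x,u,v,y,g)\iff
u,v\text{ are adjacent in $H$, and }
x=\begin{cases}u&\text{if }y=0,\\ v&\text{if }y=1.\end{cases}
\end{equation}
Let $\Lambda$ be the set of all literals, positive and negative, over these variables.

\paragraph*{Game construction}
The duel $\G_H$ has topologies $\Top=\{t^*\}\cup(\{1,2,3\}\times\Lambda)$. It proceeds in five phases. $\adam$ owns every state unless we say otherwise, and unspecified transitions of non-absorbing states lead to $\top$.
\begin{enumerate}
\item \emph{Entry.} At $s_0$, action $0$ (\emph{quit}) leads to $\bot$ in topology $t^*$, and to $\top$ in all others. Action $1$ (\emph{enter}) leads to $\top$ in topology $t^*$, and to Phase~2 in all others.

\item \emph{Hidden choice.} There is one state for each of $x_1,\dots,x_\ell$. On action $\beta$ at $x_j$, topology $(i,\lambda)$ moves to $\top$ if the assignment $x_j:=\beta$ makes $\lambda$ true. Otherwise it moves to $x_{j+1}$, or to Phase~3 if $j=\ell$. This next state does not depend on $\beta$.

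\item \emph{Routing.} There are three disjoint copies of Phases~4 and~5. From a single state, topology $(i,\lambda)$ moves to the start of copy $i$.

\item \emph{Public choices.} The variables of $u,v,y,g$ are treated in this order. For each variable $z$, copy $i$ has states $(i,z)$, $(i,z,0)$ and $(i,z,1)$. $\eve$ owns the states $(i,y)$. On action $\beta$ at $(i,z)$, topology $(i,\lambda)$ moves to $\top$ if $z:=\beta$ makes $\lambda$ true. Otherwise it moves to $(i,z,\beta)$. From there it continues to the next variable, or to Phase~5 after the last one.

\item \emph{Check.} The clauses of $\varphi$ are treated in turn. A clause $\lambda_1\lor\dots\lor\lambda_k$ has a chain of $k$ states. At the $j$-th state, action $0$ leads to the next state of the chain, or to $\bot$ if $j=k$. Action $1$ \emph{selects} $\lambda_j$: topology $(i,\lambda_j)$ moves to $\bot$, and every other topology $(i,\lambda)$ moves to the next clause, or to $\top$ after the last clause.
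\end{enumerate}
This is a duel, and it can be constructed in polynomial time.

\paragraph*{Correspondence between $\G_H$ and $H$}
Fix a profile in which $\adam$ enters. The \emph{$i$-th main line} is the outcome in an imaginary topology $(i,*)$, whose literal $*$ is never made true and never selected. The actions on this line define an assignment $\nu_i$ to all the variables. The three main lines coincide up to Phase~3, so $\nu_1,\nu_2,\nu_3$ agree on $x$.

Topology $(i,\lambda)$ follows the $i$-th main line until it is diverted to $\top$ or $\bot$. If $\nu_i$ makes $\lambda$ true, it is diverted to $\top$ before Phase~5. Otherwise it reaches Phase~5, and it ends in $\top$ exactly when the main line ends in $\top$ and $\lambda$ is never selected. Some literal is false under $\nu_i$. Hence:
\begin{quote}
$(\ast)$\quad $\adam$ wins in all topologies of $\{i\}\times\Lambda$ if and only if, on the $i$-th main line, he selects in every clause a literal that is true under $\nu_i$.
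\end{quote}

A history that reaches $(i,y)$ determines $i,u,v$ and is determined by them. In particular, it does not reveal $x$. A strategy of $\eve$ therefore amounts to a choice of a bit $y$ for each triple $(i,u,v)$. We write $\pick_i(u,v)$ for $u$ if this bit is $0$, and for $v$ if it is $1$. Call her strategy \emph{spoiling} if no strategy of $\adam$ wins against it in all topologies.

\begin{lemma}
\label{lem:spoil}
$\eve$ has a spoiling strategy if and only if $H$ is 3-colourable.
\end{lemma}

\begin{proof}
Fix a strategy of $\eve$. To win in $t^*$, $\adam$ must enter. A strategy for him then fixes one value of $x$, and behaves in the three copies independently. By $(\ast)$ and~\eqref{eq:phi}, he can win in all topologies if and only if there is a vertex $x$ such that, for every $i$, some adjacent $u,v$ satisfy $\pick_i(u,v)=x$. So the strategy is spoiling if and only if
\begin{equation}
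\label{eq:spoil}
\text{for every $x$ there is an $i$ such that $\pick_i(u,v)\neq x$ for all adjacent $u,v$.}
\end{equation}

Let $\chi$ be a proper 3-colouring. For adjacent $u,v$, let $\pick_i(u,v)$ be an endpoint whose colour is not $i$. Then~\eqref{eq:spoil} holds with $i=\chi(x)$.

Conversely, assume~\eqref{eq:spoil}, and let $\chi(x)$ be a witness $i$ for $x$. If adjacent vertices $u,v$ had the same colour $i$, then $\pick_i(u,v)$ could be neither $u$ nor $v$. So $\chi$ is proper.
\end{proof}

\begin{lemma}
\label{lem:wrap}
$\G_H$ has a CNE if and only if $\eve$ has a spoiling strategy. The same holds for counting NE.
\end{lemma}

\begin{proof}
Suppose that $\eve$ plays a spoiling strategy and $\adam$ quits. No deviation of $\eve$ affects the outcomes. $\adam$ wins in $\Top\setminus\{t^*\}$. Under either notion he could improve only by winning in all of $\Top$, which is impossible. So this profile is an equilibrium.

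Conversely, consider an equilibrium in which the strategy of $\eve$ is not spoiling. Then $\adam$ can win in all topologies. As he has no beneficial deviation, he already does so. Thus he enters, and $\eve$ wins in no topology. By $(\ast)$ and~\eqref{eq:phi}, the values $u,v$ on the first main line are adjacent, hence distinct, and $x=\pick_1(u,v)$.

Let $\eve$ deviate by flipping her bit at $(1,u,v)$. This does not change $x,u,v$ on that line. By~\eqref{eq:phi}, the new assignment falsifies $\varphi$, whatever the new value of $g$ is. By $(\ast)$, $\eve$ now wins in some topology. This deviation is beneficial under both notions, a contradiction.
\end{proof}

Lemmas~\ref{lem:spoil} and~\ref{lem:wrap}, together with Theorem~\ref{thm:3col}, give NEXPTIME-hardness. This completes the proof of Theorem~\ref{thm:cne}.

\begin{remark}[Exponential memory is necessary]
Modify the construction by dropping Phases~2 and~3 and keeping one copy of Phases~4 and~5. Let $\adam$ choose $u\in\{0,1\}^\ell$, let $\eve$ then choose $y\in\{0,1\}^\ell$, and let $\exists g\,\varphi$ express $u\neq y$. By $(\ast)$, a strategy of $\eve$ is spoiling exactly when it always answers $y=u$.

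As in Lemma~\ref{lem:wrap}, a CNE exists, and in every CNE the strategy of $\eve$ is spoiling: otherwise she wins nowhere and gains by copying $u$. A machine for a CNE must therefore reach distinct nodes after distinct values of $u$. It has at least $2^\ell$ nodes, while the game has size polynomial in $\ell$.
\end{remark}

\section{Existence of Greedy NE is PSPACE-Complete}
\label{sec:gne}
A greedy deviation concerns a single topology. Its claim cannot be split, so the players have no choice about where to block it. This lowers the complexity.

\begin{theorem}
\label{thm:gne}
Deciding whether a given MTG has a GNE is PSPACE-complete. It is PSPACE-hard already for duels.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We go over all tuples $(T_p)_{p\in\Pla}$. By Observation~\ref{obs:claims}, it suffices to compute $\Good(C)$ in polynomial space, for a set $C$ of at most $2|\Pla||\Top|$ claims that have one topology each.

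The only possible piece of such a claim is the claim itself. For an edge $e$, let $C_e=\{c\in C\mid c\text{ survives }e\}$. For all $s$ and $a$, the tuple
\[
o(s,a)=\bigl(s,a,(C_{(s,a,s')})_{s'\in\St}\bigr)
\]
satisfies (O1): for $c=(q,\{t\},W)$ and $b\in\Act$, take $s'=\delta_t(s,a[q\mapsto b])$. Let $R$ consist of those tuples $o(s,a)$ that also satisfy (O2).

We show that $\Good(C)$ is the set of states from which Defender wins $\Loc(C,R)$. If she wins from $s$, then $s\in\Good(C)$ by Lemma~\ref{lem:sound}, with Theorem~\ref{thm:small} supplying machines for the exits. Conversely, let $\sigma$ block $C$ at $s$, and let $h$ be a history, ending in $r$, at which $\sigma$ blocks $C$. By~\eqref{eq:grow}, and since claims are their own pieces, $o(h)=o(r,\sigma(h))$. Thus $o(h)\in R$, and Lemma~\ref{lem:complete} applies.

This gives a recursive algorithm. For each edge $e$ with $C_e\subsetneq C$, compute $\Good(C_e)$ recursively and store the result. These results determine $R$, which has at most $m$ elements. In $\Loc(C,R)$, Defender's winning condition is a conjunction of $|C|$ parity objectives. So this game can be solved in polynomial space, by Theorem~\ref{thm:known}(2). The recursion has depth at most $|C|+1$, and each level uses polynomial space.

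\emph{Lower bound.} We reduce from the truth of quantified Boolean formulas $Q_1z_1\cdots Q_kz_k\,\psi$ with $\psi$ in CNF, which is PSPACE-complete~\cite{SM73}. First delete the tautological clauses. If no clause remains, the formula is true. If a remaining clause has no existential variable, the formula is false. We may thus assume that there is at least one clause, and that every clause has an existential variable.

The duel has one topology for each clause. Besides $\top$ and $\bot$, it has states $z_j$, $(z_j,0)$ and $(z_j,1)$ for each $j$, and it starts at $z_1$. State $z_j$ belongs to $\eve$ if $Q_j=\exists$, and to $\adam$ otherwise. On action $\beta$ at $z_j$, topology $\gamma$ moves to $\bot$ if $z_j:=\beta$ satisfies the clause $\gamma$. Otherwise it moves to $(z_j,\beta)$, and from there to $z_{j+1}$, or to $\top$ if $j=k$.

A history that reaches $z_j$ records exactly the values of $z_1,\dots,z_{j-1}$. So strategies in the duel correspond to strategies in the evaluation game of the formula. A profile defines an assignment, and $\eve$ wins in exactly the clauses that it satisfies.

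If the formula is true, then $\eve$ has a strategy that wins in all topologies against every strategy of $\adam$. Together with any strategy of $\adam$, it forms a GNE.

Conversely, consider a GNE. For each clause $\gamma$, $\eve$ can deviate and win in $\gamma$ by satisfying one of its existential literals. So she already wins in every topology, and $\adam$ wins in none. Then no deviation of $\adam$ wins in any topology. Thus the strategy of $\eve$ satisfies $\psi$ against every strategy of $\adam$, and the formula is true.
\end{proof}

\section{Discussion, Extensions and Future Work}
\label{sec:discussion}
We have shown that CNE existence is NEXPTIME-complete and that GNE existence is PSPACE-complete. Theorem~\ref{thm:small} holds for every set of claims, and its bound does not involve $|\Top|$. Each of these facts yields an extension.

\paragraph*{Arbitrary preferences}
Almagor and Guendelman ask about equilibria for other relations on $2^\Top$. They single out counting NE, to which their containment-based argument does not apply.

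\begin{theorem}
Given an MTG and, for each player $p$, a Boolean circuit that decides $\prec_p$, the existence of a $\prec$-equilibrium is NEXPTIME-complete. Existence of a counting NE is NEXPTIME-complete as well, already for duels.
\end{theorem}

\begin{proof}
Run the algorithm of Section~\ref{sec:small} with the claims in the third item of Observation~\ref{obs:claims} in place of those in the first. There are at most $|\Pla|\cdot2^{|\Top|}$ such claims, and they can be listed in exponential time. By Lemma~\ref{lem:check}, the running time remains exponential. Hardness follows from Lemmas~\ref{lem:spoil} and~\ref{lem:wrap}, since $|T|<|T'|$ is decided by a circuit of polynomial size.
\end{proof}

All our algorithms begin by choosing the sets $T_p$. So the upper bounds also hold when the equilibrium must satisfy a polynomial-time constraint on these sets.

\paragraph*{Succinctly given topologies}
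To model process symmetry,~\cite{AG22} turns a concurrent game with $k$ players into an MTG with the same players, states and actions, and with one topology for each of the $k!$ permutations of the players. The authors ask whether the blowup of listing these topologies can be avoided.

For CNE existence, listing them does not affect the NEXPTIME bound. The numbers $n$ and $m$ are polynomial in the size of the underlying concurrent game, and $|\G|$ is at most exponential in it. The time bound of Theorem~\ref{thm:cne} is polynomial in $|\G|$ apart from the factor $2^{O(mn^3)}$. Hence CNE existence for process-symmetric games is in NEXPTIME, measured in the size of the underlying game. The same holds for any representation in which $m$ is polynomial and the explicit MTG can be computed in exponential time. We do not prove a matching lower bound for process-symmetric games.

\paragraph*{Other restrictions and representations}
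Our lower bounds use an unbounded number of topologies, and we leave open the exact complexity when this number is fixed. Our rank counts edges, and so it relies on the explicit action tables of~\cite{AG22}. If transitions are given by circuits, then $m$ can be exponential, and a separate analysis is needed.

\appendix
\section{Proofs}
\label{apx:proofs}

\subsection{Proof of Lemma~\ref{lem:step}}
\label{apx:step}
Write $c=(q,K,W)$.

(1) If $t$ is a topology of $c[e_{s'},\tau(h)]$, then $\out_t(\sigma[q\mapsto\tau],h)$ continues $h$ with $s'$. It therefore equals $\out_t(\sigma[q\mapsto\tau],hs')$.

(2) Suppose that, for some $b$, every defined piece $c[e_{s'},b]$ is achieved at $hs'$ by a strategy $\tau_{s'}$. Let $\tau(h)=b$, and let $\tau$ agree with $\tau_{s'}$ on all histories that have $hs'$ as a prefix. These sets of histories are disjoint, so $\tau$ is well defined. The topology sets of the pieces partition $K$. Hence $\tau$ achieves $c$ at $h$, a contradiction. For the last statement, choose $b$ with $c[e_{s'},b]=c$. This is then the only defined piece for $b$.

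(3) At each prefix of $\rho$ of length at least $|h|$, let $\tau$ play an action that witnesses that $c$ survives the next edge. Then $\out_t(\sigma[q\mapsto\tau],h)=\rho$ for all $t\in K$. Since $\rho$ fulfils $c$, the strategy $\tau$ achieves $c$ at $h$.\qed

\subsection{Proof of Lemma~\ref{lem:check}}
\label{apx:check}
Let $\widehat C$ be the closure of $C$ under taking pieces. For an edge $e=(s,a,s')$, let $X_e=\{t\mid\delta_t(s,a)=s'\}$. Taking a piece intersects the topology set of a claim with one of the sets $X_e$. So every member of $\widehat C$ is determined by a claim in $C$ and a set of edges. Hence $|\widehat C|\le|C|\cdot2^m$, and $\widehat C$ can be computed within the stated time.

Discard the unreachable nodes of the machine. By prefix independence, whether a claim can be achieved at a history depends only on the node that the history reaches. Let $A(c)$ be the set of nodes at which $c$ can be achieved. We compute $A(c)$ for all $c=(q,K,W)\in\widehat C$, in order of increasing $|K|$.

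Let $G_c$ be the following graph on the nodes. A node labelled $(s,a)$ has an arc to its $s'$-successor if $c$ survives $(s,a,s')$. Call a node labelled $(s,a)$ \emph{splitting} if there is an action $b$ such that at least two of the pieces $c[(s,a,s'),b]$ are defined, and each defined piece can be achieved at the corresponding $s'$-successor. These pieces have fewer topologies than $c$, so the splitting nodes can be found from the sets already computed.

We show that $w\in A(c)$ if and only if
\begin{enumerate}
\item[(i)] $G_c$ has a path from $w$ to a splitting node, or
\item[(ii)] $G_c$ has an infinite path from $w$ whose sequence of states fulfils $c$.
\end{enumerate}
By Lemma~\ref{lem:step}(2), splitting nodes are in $A(c)$, and so is every $G_c$-predecessor of a node in $A(c)$. Thus (i) implies $w\in A(c)$. By Lemma~\ref{lem:step}(3), so does (ii).

Conversely, let $\tau$ achieve $c$ at a history that reaches $w$, and follow $\tau$ from there. As long as its action sends all topologies of $K$ to the same state, we move along an arc of $G_c$, and $\tau$ still achieves $c$ by Lemma~\ref{lem:step}(1). If this goes on forever, the resulting sequence is the common outcome of all $t\in K$, and (ii) holds. Otherwise we reach a node at which the action of $\tau$ gives at least two pieces. This node is splitting by Lemma~\ref{lem:step}(1), and (i) holds.

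Condition (i) is graph reachability, and (ii) is decidable in polynomial time by Theorem~\ref{thm:known}(3). Finally, the machine blocks $C$ at $s_0$ if and only if its initial node lies in no set $A(c)$ with $c\in C$.\qed

\end{document}
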